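# Ergodic mean field games with state constraints: all exponents, nonsmooth domains and unbounded couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ergodic second-order mean field game with state constraints and Hamiltonian $|Du|^q$ is known to be well posed for $1<q\le2$, in $C^2$ domains, with bounded couplings. We prove existence, and uniqueness under monotonicity, for every $q>1$, in Lipschitz domains, with unbounded local couplings. In dimensions $n<2+q/(q-1)$, in particular for $n\le3$, a nondecreasing coupling needs no growth condition. For bounded couplings we also treat arbitrary bounded domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded, open and connected, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Fix $q>1$ and put $p=q/(q-1)$. We study

$$
\begin{cases}
-\Delta u+|Du|^q+\rho=F(x;m)&\text{in }\Omega,\\
\Delta m+\operatorname{div}(mb)=0,\quad b=q|Du|^{q-2}Du&\text{in }\Omega,\\
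m\ge0,\quad\int_\Omega m=1.
\end{cases}\tag{1}
$$

Following Lasry and Lions [LL1], the state constraint is expressed by

$$u(x)\to+\infty\ \text{ as }d(x)\to0\qquad(q\le2),\tag{2}$$

$$u-\varphi\text{ attains its infimum in }\Omega\text{ for every }\varphi\in C^2(\mathbb R^n)\qquad(q>2).\tag{3}$$

### Known results

Sardarli [S] solved (1)–(2) for $1<q\le2$ in $C^2$ domains, with bounded local or nonlocal couplings. She proved uniqueness under strict monotonicity. For the same $q$ and $\Omega$, and $F$ bounded in $W^{1,\infty}$, Porretta and Ricciardi [PR] proved existence, uniqueness under non-strict monotonicity, and $m\asymp d^p$. Both papers rely on the boundary asymptotics of $Du$. Graber and Rosengartner [GR] treat interaction through the controls, again in the regime where $u$ blows up. For $q>2$, Nikitin [N] recently obtained the gradient asymptotics for the single Hamilton–Jacobi equation in $C^2$ domains.

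Unbounded couplings have been studied without state constraints. On the torus, Cirant [C] treats $-m^\beta$ with $\beta<p/n$. Maximal regularity [CG] handles $m^\alpha$ with $\alpha(n-2-p)<p$, and Kong [K] constructs variational solutions at the endpoint for $q>2$. See [Go] for a survey.

### New results

We assume one of the following.

**(A)** $F$ maps $\{\mu\in L^1(\Omega):\mu\ge0,\ \int\mu\le1\}$ into a bounded subset of $L^\infty(\Omega)$, and is continuous from $L^1$ to $L^1$.

**(B)** $F=f(x,m(x))$, where $f$ is a Carathéodory function, bounded on $\Omega\times[0,M]$ for each $M$. Moreover $f\ge-C(1+m^\beta)$ with $0<\beta<p/n$. If $n\ge p$, also $f\le C(1+m^\alpha)$ with $\alpha\ge\beta$ and $\alpha(n-p)<p$.

**(C)** $F=f(m(x))+V(x)$, where $V$ is Lipschitz, $f$ is continuous and nondecreasing on $[0,\infty)$, and one of the following holds:

- (C1) $n<p+2$;
- (C2) $q=2$;
- (C3) $f\in C^1([1,\infty))$ and $f'(s)\asymp s^{\alpha-1}$ there, with $\alpha>0$ and $\alpha(n-2-p)\le p$.

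Class (A) contains both classes of couplings in [S]. In case (A), $F$ is *monotone* if $\int(F(\cdot;m_1)-F(\cdot;m_2))(m_1-m_2)\ge0$ for all probability densities $m_1,m_2$. It is *strictly monotone* if equality forces $m_1=m_2$. In cases (B) and (C), monotone means nondecreasing in $m$.

Write
$$G[v]=-\Delta v+|Dv|^q,\qquad L=\Delta-b\cdot D,\qquad g=F(\cdot;m).$$
An *interior solution* is a solution of (1) with $u\in W^{2,r}_{\rm loc}$ and $m\in W^{1,r}_{\rm loc}$ for all $r<\infty$, with no boundary condition. It is an *equilibrium* if $m|Du|^q$ and $mg$ are integrable and

$$\int_\Omega m\,L\varphi=0\quad\text{for all }\varphi\in C^2(\mathbb R^n),\tag{E1}$$

$$\int_\Omega m\big((q-1)|Du|^q+g\big)\le\rho.\tag{E2}$$

Thus $m$ is stationary without reflection at the boundary, and its average cost is at most $\rho$. Uniqueness of $u$ is always understood up to an additive constant.

**Theorem 1.** *Let $\Omega$ be Lipschitz, let $1<q<\infty$, and assume (A), (B) or (C).*

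*(a) An equilibrium exists.*

*(b) It is unique if $F$ is monotone. In case (C) with $q>2$ we require here that $f$ be strictly increasing.*

*(c) Let $q\le2$. Every equilibrium satisfies (2). Conversely, an interior solution satisfying (2), with $g$ bounded below, is an equilibrium.*

*(d) Let $q>2$. Every equilibrium with $g$ bounded below satisfies (3). Conversely, an interior solution satisfying (3), with $g$ bounded, is an equilibrium.*

*(e) Under (A) or (B), every equilibrium satisfies $\int_{\{d\le\delta\}}m\le C\delta^{p+1}$.*

For monotone $F$, the function $g$ is automatically bounded below. So problem (1)–(2), exactly as posed in [S], is solvable under (A), (B) or (C), and uniquely solvable if $F$ is monotone. For $q>2$ the same holds for problem (1), (3) under (A). No boundary condition on $m$ is needed in either statement.

**Theorem 2.** *Let $\Omega$ be any bounded domain, let $q>1$, and assume (A). There is an interior solution such that*

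$$\int mh\ge\int m\,G[u]\quad\text{whenever }h\in L^\infty(\Omega),\ v\in W^{1,\infty}_{\rm loc}(\Omega),\ G[v]\le h\text{ in }\mathcal D'(\Omega).\tag{4}$$

*It is unique if $F$ is strictly monotone. If $p>\max\{n,2\}$, it satisfies (2).*

These results extend [S, PR] in the exponent, the domain and the coupling simultaneously. The interior estimate behind (C1) appears to be new even on the torus. It covers $n\le3$ for all $q$ and, together with the classical case (C2), $n\le4$ for all $q\le2$.

Two limitations remain. For $n\ge p+2$ and $q\ne2$ we still need a growth condition. For $q>2$ and unbounded couplings, uniqueness is proved among equilibria.

The proofs use no boundary asymptotics. They rest on a duality inequality (Proposition 7), in the spirit of [LL2, CGPT].

## 2. Preliminary estimates

We use the following standard facts [GT, St, BKRS] about solutions $m\ge0$ of $\operatorname{div}(Dm+mb)=0$. If $|b|\le A/R$ in $B_{2R}$, then

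$$\sup_{B_R}m\le C\inf_{B_R}m,\qquad R\int_{B_R}|Dm|\le C\int_{B_R}m,\qquad C=C(n,A),\tag{5}$$

and interior $W^{1,r}$ estimates hold. In particular, interior solutions have $m>0$. For $s>n\ge2$, Harnack's inequality also holds with a constant depending only on $n,s,R$ and $\|b\|_{L^s(B_{2R})}$. On a torus, a continuous $b$ has a unique invariant probability density. This density is positive, lies in every $W^{1,r}$, and depends continuously on $b$ in the uniform norm.

Fix a flat torus $\mathbb T$ whose open fundamental cube contains $\overline\Omega$. The next two lemmas are known ([L, LL1] and [C, CC], respectively), and we include short proofs. The point selection in Lemmas 3 and 5 is the usual one from blow-up arguments [PQS].

**Lemma 3.** *If $u\in W^{2,r}_{\rm loc}(B_R)$ for all $r$ and $|G[u]|\le AR^{-p}$, then $|Du|\le C(n,q,A)R^{1-p}$ in $B_{R/2}$. Hence $|b|\le C/R$ there.*

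*Proof.* By scaling, take $R=1$. Suppose that $\max_{|x|\le3/4}(\frac34-|x|)|Du_k|^{q-1}\to\infty$ along a sequence, with maximum points $x_k$. Put $r_k=|Du_k(x_k)|^{1-q}$. A subsequence of
$$r_k^{p-2}\big(u_k(x_k+r_ky)-u_k(x_k)\big)$$
converges in $C^1_{\rm loc}$ to some $v\in C^3(\mathbb R^n)$ with $G[v]=0$ and $|Dv|\le1=|Dv(0)|$. Let $e=Dv(0)$. The strong maximum principle for $\partial_ev$ gives $Dv\equiv e$. Then $G[v]=1$, a contradiction. ∎

**Lemma 4.** *Let $m$ be a probability density solving $\Delta m+\operatorname{div}(mb)=0$ in $\mathcal D'(\mathbb T)$, with $E=\int m|b|^p<\infty$. Let $s\in(1,\infty]$ have conjugate exponent $s'>n/p$. Then*
$$\|m\|_s\le C(1+E)^{n/(ps')},\qquad\|Dm\|_{r_0}\le CE^{1/p}\|m\|_s^{1/q},\qquad\frac1{r_0}=\frac1p+\frac1{qs}<1.$$

*Proof.* Mollifying $m$ and $mb$ does not increase $E$, so assume they are smooth. The second bound follows from the Calderón–Zygmund and Hölder inequalities. The Gagliardo–Nirenberg inequality gives $\|m\|_s^{1/q+s'/n}\le C(1+\|Dm\|_{r_0})$. The first bound follows. ∎

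**Lemma 5.** *Let $u,m$ have the regularity of an interior solution near $\overline B(x_0,R)$, where $R\le1$, and solve the second equation of (1). Let $\mu=\min\{m,K\}$ with $K\in(0,\infty]$, and suppose $|G[u]|\le A(1+\mu^\alpha)$. Let $\|\mu\|_{L^s(B(x_0,R))}\le M$. If $s>n\alpha/p$, or if $s=n\alpha/p$ and $M\le\varepsilon_0$, then*
$$\mu(x_0)\le CR^{-n/s}.$$
*The constants $C$ and $\varepsilon_0>0$ depend only on $n,q,A,\alpha,s$, and $C$ also on $M$.*

*Proof.* Put $\sigma=n/s$. Let $y$ maximize $(R-|x-x_0|)^\sigma\mu(x)$, and let $\delta=R-|y-x_0|$. It suffices to bound $\delta^\sigma\mu(y)$, and we may assume $\mu(y)\ge1$.

Set $r=\min\{\delta/2,\mu(y)^{-\alpha/p}\}$. On $B(y,r)$ we have $\mu\le2^\sigma\mu(y)$, so $|G[u]|\le Cr^{-p}$. Lemma 3 and (5) give $r^\sigma\mu(y)\le C_1M$, with $C_1$ independent of $M$. If $r=\delta/2$, we are done. Otherwise $\mu(y)^{1-\alpha\sigma/p}\le C_1M$. This bounds $\mu(y)$ if $\alpha\sigma<p$, and is impossible if $\alpha\sigma=p$ and $M$ is small. ∎

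By (E1), Lemma 4 applies to any equilibrium density extended by zero. Under (B) it gives $m\in L^\infty$ if $n<p$. If $n\ge p$, it gives $m\in L^s$ for some $s>\max\{1+\alpha,n\alpha/p\}$. By Lemma 5, every equilibrium under (A) or (B) therefore satisfies

$$|g|\le Cd^{-\gamma}\quad\text{for some }0\le\gamma<p.\tag{6}$$

## 3. Proof of Theorem 1(a)

**Step 1: penalization.** Define bounded couplings $F_k$ as follows. Under (A), let $F_k=F$. Under (B), truncate $f$ at $\pm k$. Under (C), normalize $f(0)=0$, replace $V$ by smooth $V_k\to V$ with bounded Lipschitz norms, and replace $f$ by
$$f_k(s)=\int_0^1f\big(\min\{s+\tau/k,k\}\big)\,\theta(\tau)\,d\tau,$$
where $\theta\in C_c^\infty(0,1)$ is a probability density.

We solve (1) on $\mathbb T$ with the coupling
$$g_k=F_k(\cdot;m|_\Omega)\mathbf 1_\Omega+k\mathbf 1_{\mathbb T\setminus\Omega}.$$
Given $v\in C^1(\mathbb T)$, let $m$ be the invariant density for $q|Dv|^{q-2}Dv$. Solve $-\Delta u+\rho=g_k-|Dv|^q$ with $\int u=0$. The map $v\mapsto u$ is continuous and compact in $C^1$.

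Suppose $v=\sigma u$ with $0<\sigma\le1$. Then $-\Delta v+\sigma|Dv|^q=\sigma(g_k-\rho)$. Integrating against the invariant density for $\sigma|Dv|^{q-2}Dv$ gives $|\rho|\le\|g_k\|_\infty$. Since $G[\sigma^{p-1}v]=\sigma^p(g_k-\rho)$, Lemma 3 with $R=1/\sigma$ gives $|Dv|\le C_k$. Schaefer's theorem yields a solution $(u_k,\rho_k,m_k)$.

**Step 2: uniform bounds.** Put $E_k=\int_{\mathbb T}m_k|Du_k|^q$. From $\int m_kLu_k=0$ we get

$$\rho_k=(q-1)E_k+\int_{\mathbb T}m_kg_k.\tag{7}$$

Take $0\le\zeta\in C_c^\infty(\Omega)$ with $\int\zeta^p=1$. Testing the first equation with $\zeta^p$ gives

$$\rho_k+\tfrac12\int\zeta^p|Du_k|^q\le C_\zeta+\int\zeta^pg_k\le C'_\zeta+\tfrac12\int m_kg_k^+.\tag{8}$$

The last step uses that $g_k$ is uniformly bounded on $\Omega\cap\{m_k\le2\max\zeta^p\}$. In all cases $g_k^-\le C(1+m_k^\beta)$ for some $\beta\in(0,p/n)$. So (7), (8) and Lemma 4 with $s=1+\beta$ give
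$$(q-1)E_k+\tfrac12\int m_kg_k^+\le C(1+E_k)^{n\beta/p}.$$
Since $n\beta/p<1$, for some $r_0>1$ and all $K\Subset\Omega$ we obtain

$$|\rho_k|+E_k+\int_{\mathbb T}m_k|g_k|+\|m_k\|_{W^{1,r_0}(\mathbb T)}\le C,\qquad\int_K|Du_k|^q\le C_K.\tag{9}$$

In particular $\int_{\mathbb T\setminus\Omega}m_k\le C/k$. Lemma 4 with $s$ slightly larger than $1+\beta$ shows that $m_kg_k^-$ is uniformly integrable.

**Step 3: $g_k$ is locally bounded in $\Omega$, uniformly in $k$.** This is trivial under (A). Under (B) it follows from Lemmas 4 and 5, as for (6). Cases (C1) and (C3) are proved in Section 4.

Under (C2) we use the classical Hopf–Cole transform. Here $m_k=c_ke^{-2u_k}$, so $\Delta\sqrt{m_k}=(g_k-\rho_k)\sqrt{m_k}$. We may assume $f$ is unbounded. For a large fixed $M$ and all large $k$, the function $\sqrt{m_k}$ is subharmonic in the proper open subset $\{m_k>M\}$ of $\mathbb T$. That set is therefore empty.

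**Step 4: the limit.** Normalize $u_k$ at a point of $\Omega$. By (9), Step 3, Lemma 3 and linear estimates, along a subsequence $\rho_k\to\rho$, $u_k\to u$ in $C^1_{\rm loc}(\Omega)$, and $m_k\to m$ in $L^1(\mathbb T)$ and locally uniformly in $\Omega$. The limit $m$ vanishes outside $\Omega$, and $g_k\to F(\cdot;m)$ a.e. in $\Omega$. So $(u,\rho,m)$ is an interior solution.

Fatou's lemma in (7) gives the required integrability and (E2). For $K\Subset\Omega$,
$$\int_{\mathbb T\setminus K}m_k|b_k|\le CE_k^{1/p}\Big(\int_{\mathbb T\setminus K}m_k\Big)^{1/q}.$$
Hence $m_kb_k\to mb\mathbf 1_\Omega$ in $L^1(\mathbb T)$, and (E1) follows. ∎

## 4. The interior estimate under (C1) and (C3)

We drop the index $k$; all constants are independent of it. By Schauder theory, $u\in C^3(\Omega)$ and $m\in C^1(\Omega)$. Put
$$P=|Du|,\quad H=P^q,\quad N=D^2u,\quad z=\Delta u,\quad S=P^{q-2}|N|^2,$$
with $S=0$ where $P=0$. Then $z=H-f(m)-W$, where $W=V-\rho$ is bounded in $C^1$. Let $\eta\in C_c^\infty(\Omega)$, $\eta\ge0$.

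### 4.1 The weighted estimate

We first localize the standard second-order estimate (see [GPV]). Compute $\Delta(\varepsilon+P^2)^{q/2}$ and let $\varepsilon\to0$. This gives $\Delta H\ge cS+b\cdot Dz$ in distributions. Test this inequality with $\eta^2m$, and the equation for $m$ with $\eta^2z$:
$$\int\eta^2\big(c\,mS+Dm\cdot D(f(m)+W)\big)\le\int(z\,Dm+zmb-m\,DH)\cdot D\eta^2.$$
With $\hat f(s)=\int_0^sf\le sf(s)$, we have
$$\int z\,Dm\cdot D\eta^2=-\int m\,D(H-W)\cdot D\eta^2-\int\big(m(H-W)-\hat f(m)\big)\Delta\eta^2.$$
Since $|DH|+|zb|\le C(HS)^{1/2}$, Young's inequality yields

$$\int\eta^2\big(mS+f'(m)|Dm|^2\big)\le C\int\eta^2|Dm|+C\int m\big(1+H+f(m)\big)\big(|D\eta|^2+|D\eta^2|+|\Delta\eta^2|\big).\tag{10}$$

By (9), the right side is at most $C_\eta$.

### 4.2 Case (C1): removing the weight $m$

If $n=1$, Lemma 4 bounds $m$. So let $2\le n<p+2$. Where $m<1$ we have $z=H+O(1)$, and we exploit this by an integral Bernstein argument in the spirit of [L]. Define
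$$a=P^{q-2}\min\{1,P^2\},\qquad T=a|N|^2\le S,\qquad X=a\,(N\,Du-z\,Du),$$
$$w=(P^{q/2}-1)^+,\qquad\omega=(1-m)^+.$$

**Claim.** Almost everywhere in $\Omega$,

$$\operatorname{div}X+\frac p{2q}\,\omega\operatorname{div}(w^2b)\ge cT-CmS-C.\tag{11}$$

*Proof.* The left side and $T$ vanish a.e. on $\{P=0\}$. Elsewhere put $e=Du/P$ and $t=Ne\cdot e$. Then
$$\operatorname{div}X=a(|N|^2-z^2)+Pa'(P)\,(|Ne|^2-zt),$$
$$q^{-1}\operatorname{div}(w^2b)=P^{q-2}\big[w^2(z+(q-2)t)+q\,wP^{q/2}t\big].$$
On $\{m<1\}$, both $w^2/z$ and $wP^{q/2}/z$ tend to $1$ uniformly as $P\to\infty$. There the left side of (11) equals $P^{q-2}\big(Q+(O(m)+o(1))|N|^2\big)$ as $P\to\infty$, where
$$Q=|N|^2-z^2+(q-2)(|Ne|^2-zt)+\tfrac p2\,z\big(z+(2q-2)t\big).$$

Let $y=z-t$, and let $N^0$ be the trace-free part of the block of $N$ on $e^\perp$. Expanding, and using $q(p-1)=p$, we find
$$Q=q|Ne-te|^2+|N^0|^2+\tfrac p2(2q-1)t^2+p\,ty+\Big(\frac p2-\frac{n-2}{n-1}\Big)y^2.$$
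The form in $(t,y)$ is positive definite exactly when $\frac{n-2}{n-1}<\frac p{p+1}$, that is, when $n<p+2$. So $Q\ge c|N|^2$. This proves (11) where $m<m_0$ and $P\ge P_0$, for suitable $m_0\in(0,1)$ and $P_0>1$.

Where $m<m_0$ and $P<P_0$, the function $z$ is bounded. There $\operatorname{div}X\ge cT-C$ and $|\operatorname{div}(w^2b)|\le CT^{1/2}$, which gives (11).

Where $m\ge m_0$, we have $|\operatorname{div}X|\le CT$. Also $\omega|\operatorname{div}(w^2b)|\le C(1+T)$, because $H\le|z|+C$ on $\{m<1\}$. Since $T\le mS/m_0$, (11) holds again. ∎

Multiply (11) by $\eta^2$ and integrate by parts. With $\vartheta=\eta w$, estimate (10) gives

$$c\int\eta^2T\le C_\eta-\int\Big(X+\frac p{2q}\omega w^2b\Big)\cdot D\eta^2+\frac p{2q}\int_{\{m<1\}}\vartheta^2\,b\cdot Dm.\tag{12}$$

We have the pointwise bounds
$$|X|\le C(TH)^{1/2},\qquad w\le H^{1/2},\qquad|D\vartheta|\le C\big(\eta T^{1/2}+H^{1/2}|D\eta|\big),$$
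and $w|b|\le C(1+T^{1/2})$ on $\{m<1\}$. By (9), the first integral on the right of (12) is at most $\varepsilon\int\eta^2T+C_{\varepsilon,\eta}$ in absolute value.

For the last integral, let $\ell=\log^+(1/m)$ and test the equation for $m$ with $\vartheta^2\ell$:
$$
\begin{aligned}
\int_{\{m<1\}}\vartheta^2b\cdot Dm&=-\int_{\{m<1\}}\vartheta^2\frac{|Dm|^2}m+2\int\ell\vartheta\,(Dm+mb)\cdot D\vartheta\\
&\le\int m\ell^2|D\vartheta|^2+2\int m\ell\,\vartheta|b||D\vartheta|\\
&\le C\int m(\ell+\ell^2)\big(\eta^2T+\eta^2+H|D\eta|^2\big).
\end{aligned}
$$
The factor $m(\ell+\ell^2)$ is bounded, and it is at most $\varepsilon+C_\varepsilon m$. By (9) and (10), the last line is at most $C\varepsilon\int\eta^2T+C_{\varepsilon,\eta}$. Taking $\varepsilon$ small gives $\int\eta^2T\le C_\eta$.

Thus $w$ is bounded in $H^1_{\rm loc}$. Since $|b|\le C(1+w)^{2/p}$ and $p>n-2$, Sobolev's inequality bounds $b$ in $L^s_{\rm loc}$ for some $s>n$. Harnack's inequality then bounds $m$ locally, and hence $g_k$. ∎

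*Remark.* The same proof, without penalization, solves (1) on the torus in $W^{2,r}\times\mathbb R\times W^{1,r}$ for every continuous nondecreasing $f$ when $n<p+2$.

### 4.3 Case (C3)

We may assume $n\ge p+2$. Put $\mu=\min\{m,k-1\}$ and $Y=(\mu^{(\alpha+1)/2}-1)^+$. The construction of $f_k$ gives
$$|G[u]|\le C(1+\mu^\alpha),\qquad|DY|^2\le Cf'(m)|Dm|^2,\qquad Y^2\le Cm(1+f(m)).$$
By (10) and Sobolev's inequality, $\mu$ is bounded in $L^s_{\rm loc}$, where $s=(\alpha+1)n/(n-2)\ge n\alpha/p$. If this inequality is strict, Lemma 5 bounds $\mu$ locally. Then $\mu=m$ on each compact set for large $k$, and we are done.

At the endpoint, $n/s=p/\alpha=n-2-p$. Fix $x_0$ in a compact subset of $\Omega$, and small $\varepsilon,R_0>0$. By the pigeonhole principle there is $R\in[c_\varepsilon R_0,R_0/4]$ such that the $L^s$ norm of $\mu$ on $\{R<|x-x_0|<4R\}$ is at most $\varepsilon$. Let $\mathcal A=\{2R\le|x-x_0|\le3R\}$. For large $k$, Lemmas 5 and 3 and Hölder's inequality give
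$$m=\mu\ \text{ and }\ H+f(m)\le CR^{-p}\ \text{ on }\mathcal A,\qquad\int_{\mathcal A}m\le C\varepsilon R^{p+2}.$$
Apply (10) with a standard cutoff between $B(x_0,2R)$ and $B(x_0,3R)$:
$$\|\eta Y\|_{2n/(n-2)}^2\le C\varepsilon+C\int_{B(x_0,R_0)}|Dm|.$$
By (9), the last integral tends to $0$ with $R_0$, uniformly in $k$. So $\|\mu\|_{L^s(B(x_0,2R))}\le\varepsilon_0$ when $\varepsilon$ and $R_0$ are small. Lemma 5 now bounds $\mu(x_0)$. ∎

## 5. The duality inequality

In Sections 5–7, $\Omega$ is Lipschitz. We use two standard properties, valid for $0<\delta\le\delta_0$.

**(G1)** There is a field $Z\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ whose flow satisfies $\Phi_\delta(\overline\Omega)\subset\Omega$ and $d(\Phi_\delta x)\ge\max\{2\delta,c\,d(x)\}$ on $\overline\Omega$.

**(G2)** There is $\kappa>0$ such that each $\xi\in\partial\Omega$ has a point $y$ with $|y-\xi|\le\delta$ and $\operatorname{dist}(y,\Omega)\ge\kappa\delta$.

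For (G1), glue the inward directions of the Lipschitz charts by a partition of unity and multiply by a large constant. Mollification along such a field is used in [EG].

Fix a mollifier $\varrho\ge0$ supported in $B_1$ with $|D\varrho|^q\le C\varrho$; a high power of a bump function will do. Write $v_\delta=(v*\varrho_\delta)\circ\Phi_\delta$, where $\varrho_\delta=\delta^{-n}\varrho(\cdot/\delta)$. For $v\in L^1_{\rm loc}(\Omega)$, the function $v_\delta$ is smooth near $\overline\Omega$, and $v_\delta\to v$ at Lebesgue points. If $v\in L^1(\Omega)$, the convergence also holds in $L^1$.

**Lemma 6.** *Let $v\in W^{1,\infty}_{\rm loc}$, $h\in L^1_{\rm loc}$, and $G[v]\le h$ in $\mathcal D'(\Omega)$. Let $0<\lambda<1$. Then $Dv_\delta\to Dv$ a.e., and for small $\delta$,*
$$G[\lambda v_\delta]\le\lambda h_\delta+e_\delta\ \text{ in }\Omega,\qquad0\le e_\delta\le C_\lambda,\qquad e_\delta\to0\text{ a.e.}$$

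*Proof.* Put $\tilde v=v*\varrho_\delta$ and $J=(|Dv|^q)_\delta$. Then
$$-(\Delta\tilde v)\circ\Phi_\delta+J\le h_\delta,\qquad|Dv_\delta|^q\le(1+C\delta)J.$$
The remainder $r_\delta=\Delta v_\delta-(\Delta\tilde v)\circ\Phi_\delta$ satisfies
$$|r_\delta|\le C\delta\,\big(|D^2\tilde v|+|D\tilde v|\big)\circ\Phi_\delta\le CJ^{1/q},$$
by Hölder's inequality and $|D\varrho|^q\le C\varrho$. At Lebesgue points of $Dv$ we have $Dv_\delta\to Dv$, and also $r_\delta\to0$ because $\int D\varrho=0$. For small $\delta$ we may therefore take $e_\delta=\big(|r_\delta|-\frac12(\lambda-\lambda^q)J\big)^+$. ∎

Define
$$\Lambda(\xi,\zeta)=|\xi|^q-q|\zeta|^{q-2}\zeta\cdot\xi+(q-1)|\zeta|^q.$$
By strict convexity, $\Lambda\ge0$, with equality only for $\xi=\zeta$. For an equilibrium and $\varphi\in C^2(\mathbb R^n)$, (E1) and (E2) give

$$\int m\,\Lambda(D\varphi,Du)\le\int m\big(G[\varphi]-G[u]\big).\tag{13}$$

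**Proposition 7.** *Let $(u,\rho,m)$ be an equilibrium, and let $v,h$ be as in Lemma 6. Suppose there are $A,B\in L^1(\Omega)$ with*

$$m(x)h(y)\le A(x)+B(y)\quad\text{for a.e. }(x,y).\tag{14}$$

*Then $mh\in L^1$ and $\int m\,\Lambda(Dv,Du)\le\int m(h-G[u])$.*

*Proof.* Averaging (14) in $y$ gives $mh_\delta\le A+B_\delta$. The right side converges a.e. and in $L^1$. Fatou's lemma gives $\limsup\int mh_\delta\le\int mh<\infty$. Use $\varphi=\lambda v_\delta$ in (13) and apply Lemma 6. Let $\delta\to0$ and then $\lambda\to1$, using Fatou's lemma on the left. The resulting inequality also excludes $\int mh=-\infty$. ∎

For any two equilibria, possibly equal, (14) holds with $m=m_1$ and $h=g_2-\rho_2$. This is clear if $g_2$ is bounded. Otherwise, under (B), use $m_i\in L^{1+\alpha}$ and $st^\alpha\le s^{1+\alpha}+t^{1+\alpha}$. Under (C), with $f(0)=0$, use $sf(t)\le sf(s)+tf(t)$. Taking $v=u$ shows in particular that equality holds in (E2).

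**Corollary 8.** *Let $(u,\rho,m)$ be an equilibrium, $U\subsetneq\Omega$ open, and $\psi\in C^2(\Omega)$. If $G[\psi]\le G[u]$ in $U$ and $\psi<u$ on $\partial U\cap\Omega$, then $\psi\le u$ in $U$.*

*Proof.* Let $v=\max\{u,\psi\}$ in $U$ and $v=u$ elsewhere. Kato's inequality gives $G[v]\le G[u]$. By Proposition 7, $Dv=Du$. Hence $v=u$. ∎

## 6. Boundary decay and uniqueness

### 6.1 A Hardy inequality

Let $\chi(x)=((16-|x|^2)^+)^l$. For $l$ large, direct differentiation gives $\Delta\chi\ge|D\chi|$ on $\{|x|\ge\kappa\}$, and $\chi,\Delta\chi\ge1$ on $\{\kappa\le|x|\le3\}$.

Take a maximal $\delta$-separated set $\{\xi_i\}\subset\partial\Omega$, with corresponding points $y_i$ from (G2). Put $\psi^\delta(x)=\sum_i\chi((x-y_i)/\delta)$. The supports have bounded overlap. In $\Omega$, therefore, $\psi^\delta\ge0$ and

$$|D\psi^\delta|\le\min\{C/\delta,\ \delta\,\Delta\psi^\delta\},\qquad\psi^\delta=0\text{ if }d\ge4\delta,\qquad\psi^\delta,\ \delta^2\Delta\psi^\delta\ge1\text{ if }d\le\delta.\tag{15}$$

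For an equilibrium, $\int m\Delta\psi^\delta=\int mb\cdot D\psi^\delta$. The contribution of $\{|b|\le1/(2\delta)\}$ can be absorbed on the left. This gives

$$\int_{\{d\le\delta\}}m\le C\delta\int_{\{|b|>1/(2\delta)\}}m|b|.\tag{16}$$

Multiplying by $\delta^{-s-1}$ and integrating in $\delta$, we get

$$\int md^{-s}\le C_s\Big(1+\int m|b|^s\Big),\qquad s>1.\tag{17}$$

In particular $\int md^{-p}<\infty$.

### 6.2 Proof of Theorem 1(e)

By (6) and Lemma 3, $|Du|\le Cd^{1-p}$ and $|b|\le C/d$. Applying (5) on a Whitney covering gives $\int|Dm|\,d^{1-s}\le C_s\int md^{-s}$ for every $s$.

Suppose $\int md^{-s}<\infty$ for some $s\ge p$, and put $\sigma=\min\{1,s-\gamma\}>0$. The function $v=u\circ\Phi_\delta$ lies in every $W^{2,r}$ near $\overline\Omega$, and $|Dv|\le C(d+\delta)^{1-p}$. By Lemma 4 and density, (13) applies to $v$. The chain rule gives
$$G[v]=G[u]\circ\Phi_\delta+a_{ij}\partial_{ij}v+a_i\partial_iv+O(\delta)|Dv|^q,$$
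where $a_{ij}$ and $a_i$ are $O(\delta)$ in $C^1$.

The zero extension of $m$ belongs to $W^{1,r_0}(\mathbb R^n)$, so we can integrate the second-order term by parts against $m$. The last three terms then contribute at most
$$C\delta\int\big(|Dm|\,d^{1-p}+md^{-p}\big)\le C\delta.$$
For the remaining term,
$$\int m\,(g\circ\Phi_\delta-g)=-\int_0^\delta\!\!\int\operatorname{div}(mZ)\,g\circ\Phi_\tau\,dx\,d\tau\le C\int_0^\delta\!\!\int\frac md\,(d+\tau)^{-\gamma}dx\,d\tau\le C\delta^\sigma.$$
The identity holds for smooth $g$ and extends by approximation, using (6). The last inequality uses $(d+\tau)^{-\gamma}\le Cd^{1-s}\tau^{\sigma-1}$.

Thus $\int m\Lambda(Dv,Du)\le C\delta^\sigma$. Now $\Lambda(\xi,\zeta)\ge\frac{q-1}2|\zeta|^q$ when $|\zeta|\ge2p|\xi|$, and $|Dv|\le C\delta^{1-p}$. Hence

$$\int_{\{|b|>C/\delta\}}m|b|^p\le C\delta^\sigma.\tag{18}$$

It follows that $\int m|b|^{\tilde s}<\infty$ for all $\tilde s<p+\sigma=\min\{p+1,\,s+p-\gamma\}$. By (17), also $\int md^{-\tilde s}<\infty$. Starting from $s=p$, finitely many iterations give $s\ge\gamma+1$. So (18) holds with $\sigma=1$, and (16) yields (e). ∎

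Since $p+1>2$, we have also shown that $\int m|b|^2<\infty$ under (A) or (B). For $q\le2$ this holds for every equilibrium, because $p\ge2$.

### 6.3 Proof of Theorem 1(b)

The next lemma follows a standard uniqueness argument (see [BKRS]).

**Lemma 9.** *If an equilibrium satisfies $\int m|b|^2<\infty$, then $m$ is the only probability density $\tilde m\in\bigcap_rW^{1,r}_{\rm loc}$ solving $\Delta\tilde m+\operatorname{div}(\tilde mb)=0$ in $\Omega$.*

*Proof.* Put $\nu=\tilde m/m$ and $j=Dm+mb$. Then $\operatorname{div}j=0$ and $\operatorname{div}(mD\nu)+j\cdot D\nu=0$. Testing with $\eta e^{-\nu}$, where $\eta\in C_c^\infty(\Omega)$, gives
$$\int me^{-\nu}|D\nu|^2\eta=\int me^{-\nu}L\eta.$$
Choose cutoffs $\eta\ge0$ equal to $1$ on $\{d\ge3\delta\}$, with $|L\eta|\le C(d^{-2}+|b|^2)\mathbf 1_{\{d<3\delta\}}$. By (17), the right side tends to $0$ with $\delta$. So $\nu$ is constant, and hence equal to $1$. ∎

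Given two equilibria, apply Proposition 7 to each, with the other value function as $v$. Adding gives
$$\int m_1\Lambda(Du_2,Du_1)+\int m_2\Lambda(Du_1,Du_2)+\int(m_1-m_2)(g_1-g_2)\le0.$$
By monotonicity all three terms vanish, so $Du_1=Du_2$. Under (A) or (B), or if $q\le2$, Lemma 9 gives $m_1=m_2$. In the remaining case this follows because $f$ is strictly increasing. The first equation then gives $\rho_1=\rho_2$. ∎

## 7. The boundary conditions for $u$

Let $\delta_j=2^{-j}\delta_0$ and $\Psi=\varepsilon\sum_{j\ge1}\delta_j^{2-p}\psi^{\delta_j}$. The sum is locally finite in $\Omega$. By (15), near $\partial\Omega$,
$$\Delta\Psi\ge c\varepsilon d^{-p},\qquad|D\Psi|^q\le C\varepsilon^qd^{-p},\qquad\Psi\ge\varepsilon\sum_{\delta_j\ge d}\delta_j^{2-p}.$$
For small $\varepsilon$ we thus have $G[\Psi]\le-c'd^{-p}$ there.

For an equilibrium, $g$ either satisfies (6) or is bounded below. So $G[\Psi]\le G[u]$ in a layer $\{d<\delta\}$, and Corollary 8 gives $u\ge\Psi-C$. Hence $u$ is bounded below. If $p\ge2$, then $\Psi\to\infty$ at $\partial\Omega$. This proves the first half of (c).

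### The converse in (c)

Let $\theta$ be smooth and concave, with $\theta'=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. For $\varphi\in C^2(\mathbb R^n)$ and $M>0$, the function $\theta(u-\varphi-M)$ has compact support by (2). Using it as a test function gives
$$0\le\int m\,\theta'(u-\varphi-M)\,L(u-\varphi),\qquad\text{where }Lu=\rho-g-(q-1)|Du|^q.$$
Take $\varphi=0$ and let $M\to\infty$. Since $g$ is bounded below, monotone convergence gives the required integrability and (E2). For general $\varphi$, dominated convergence then gives $\int mL\varphi\le\int mLu$. Replacing $\varphi$ by arbitrary real multiples proves (E1). ∎

### Proof of (d)

Now $1<p<2$. We use an elementary fact: if $G[\psi]\le G[u]-c$ a.e., with $c>0$ and $u,\psi\in\bigcap_rW^{2,r}_{\rm loc}$, then $u-\psi$ has no interior local minimum. Indeed, the gradients agree at such a point, so $-\Delta(u-\psi)\ge c/2$ nearby.

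**Claim.** Let $g$ be bounded below. Suppose an interior solution is an equilibrium or satisfies (3). Then $u-\varphi$ attains its infimum in $\Omega$ for every Lipschitz $\varphi$.

*Proof.* In both cases $u$ is bounded below. If the claim fails, there are $\xi\in\partial\Omega$ and $K>0$ such that $u_0=\liminf_{x\to\xi}u(x)$ is finite and $u\ge u_0-K|x-\xi|$ in $\Omega$. Take $y$ from (G2), put $U=\Omega\cap B(\xi,5\delta)$, and set
$$\psi(x)=u_0-(5K+1)\delta+A|x-\xi|^2+\varepsilon\delta^{2-p}\chi\big((x-y)/\delta\big).$$
In $U$ we have
$$G[\psi]\le-2nA+(20A\delta)^q-\delta^{-p}\big(\varepsilon\Delta\chi-2^q\varepsilon^q|D\chi|^q\big).$$
Choose $\varepsilon$ so small that the last bracket is nonnegative. Then choose $A$ large, and finally $\delta$ small. We obtain:

- $G[\psi]\le G[u]-1$ in $U$;
- $\psi<u_0-K|x-\xi|$ on $\partial B(\xi,5\delta)$;
- $\psi(\xi)>u_0$, because $2-p<1$.

For an equilibrium, this contradicts Corollary 8. Under (3), subtract a large multiple of $((|x-\xi|^2-25\delta^2)^+)^3$ from $\psi$, so that $\psi\le u$ in $\Omega\setminus U$. Then $u-\psi$ attains a negative minimum in $U$, which contradicts the elementary fact. ∎

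This proves the first half of (d). For the converse, let $(u,\rho,m)$ satisfy (3) with $g$ bounded. Let $(\bar u,\bar\rho,\bar m)$ be an equilibrium for the fixed coupling $F\equiv g$, which satisfies (A). Proposition 7 gives

$$\int\bar m\,\Lambda(Du,D\bar u)\le\bar\rho-\rho.\tag{19}$$

Suppose $\bar\rho>\rho$, and put $h=g-\bar\rho$. By Lemma 6, $G[\lambda\bar u_\delta]\le\lambda h+\tilde e_\delta$, where $\tilde e_\delta=\lambda(h_\delta-h)+e_\delta\to0$ in every $L^r(\Omega)$, $r<\infty$. Let $\pi^\delta$ be the Newtonian potential with $\Delta\pi^\delta=\tilde e_\delta\mathbf 1_\Omega$. Then $D\pi^\delta\to0$ uniformly.

The function $\varphi=\lambda(\lambda\bar u_\delta+\pi^\delta)$ is Lipschitz on $\overline\Omega$. By convexity,
$$G[\varphi]\le\lambda^2h+(1-\lambda)^{1-q}|D\pi^\delta|^q.$$
For $\lambda$ close to $1$ and then $\delta$ small, the right side is at most $G[u]-(\bar\rho-\rho)/2$. This contradicts the Claim and the elementary fact.

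Hence (19) gives $\rho=\bar\rho$ and $Du=D\bar u$. Lemma 9 gives $m=\bar m$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

**Existence.** Exhaust $\Omega$ by smooth connected domains $\Omega_j$. Theorem 1 gives equilibria $(u_j,\rho_j,m_j)$ in $\Omega_j$, where $F$ is evaluated on densities extended by zero. The first inequality in (8), together with (E2), bounds $|\rho_j|$ and $\int m_j|Du_j|^q$.

By Lemmas 3 and 4, a subsequence converges to an interior solution in $\Omega$, as in Step 4 of Section 3, with $m_j\to m$ in $L^1$. For $v,h$ as in (4), Proposition 7 in $\Omega_j$ gives $\int m_jh\ge\int m_j(g_j-\rho_j)$. Letting $j\to\infty$ proves (4).

**Uniqueness.** Given two solutions, put $v=(u_1+u_2)/2$ and
$$\tau=\min\big\{1,\ \tfrac12|Du_1|^q+\tfrac12|Du_2|^q-|Dv|^q\big\}\ge0.$$
Apply (4) to both solutions with $h=\frac12(G[u_1]+G[u_2])-\tau$, and add:
$$\int(m_1+m_2)\,\tau+\tfrac12\int(m_1-m_2)(g_1-g_2)\le0.$$
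Strict convexity and strict monotonicity give $Du_1=Du_2$ and $m_1=m_2$. Hence $\rho_1=\rho_2$.

**Blow-up.** In any domain, $|Dd|=1$ a.e. and $\Delta d\le(n-1)/d$ in distributions. Let $p>\max\{n,2\}$ and $\psi=\varepsilon d^{2-p}-M$. Then, for small $\varepsilon$,
$$G[\psi]\le\big(-\varepsilon(p-2)(p-n)+\varepsilon^q(p-2)^q\big)d^{-p}\le-c\,d^{-p}.$$
So $G[\psi]\le G[u]-1$ in some layer $\{d<\delta\}$. Choose $M$ so that $\psi<u$ on $\{d\ge\delta\}$. Kato's inequality gives
$$G[\max\{u,\psi\}]\le G[u]-\mathbf 1_{\{\psi>u\}}.$$
By (4) and $m>0$, the open set $\{\psi>u\}$ is empty. Thus $u\ge\varepsilon d^{2-p}-M$, which proves (2). ∎
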